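\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kk}{{\bf k}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Interferometric measurement of band topology at the Heisenberg limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramsey interferometry with spin-dependent forces can measure the Chern number of a Bloch band. For a small gap $\Delta$, the adiabatic protocol takes a total time of order $\Delta^{-3}$, as does the recent quantum algorithm for general smooth Hamiltonians. We show that the same interferometer, operated non-adiabatically, is parametrically faster for tight-binding lattices of finite range. Its optimal total time is $1/\Delta+J/\max(g,\Delta)^2$, up to a gap-independent prefactor and logarithms in the second term. Here $J$ is the energy scale of the lattice and $g$ is the weakest coupling between its orbitals. Well-connected lattices reach the Heisenberg limit $1/\Delta$, and the measurement then also gives the Berry curvatures and Chern numbers of the unoccupied bands. No symmetry of the dispersion is needed, all atoms start at one quasi-momentum, and only their spin is read out.
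\end{abstract}

\maketitle

{\bf Introduction.} The Chern number ${\cal C}$ of a Bloch band fixes its quantized Hall response~\cite{TKNN}. It can change only when a gap closes, and it is hardest to measure close to such a transition, where the Berry curvature gathers in a small part of the Brillouin zone (BZ). Optical lattices can be tuned continuously into this regime~\cite{Cooper}.

Abanin, Kitagawa, Bloch and Demler proposed to obtain ${\cal C}$ from the winding of the Zak phase, measured by Ramsey interferometry on atoms that perform spin-dependent Bloch oscillations~\cite{Abanin}. They assumed adiabatic motion, and used a symmetry of the dispersion to cancel dynamical phases. Interferometers of this type have measured Zak phases~\cite{Atala} and the $\pi$ flux of a Dirac point~\cite{Duca}, and the proposal has been extended to $Z_2$ invariants~\cite{Grusdt}. Other methods use the Hall drift~\cite{Aidelsburger}, band populations after strong forces~\cite{Li}, or quenches of the lattice~\cite{Hauke,Flaschner}.

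Adiabaticity becomes expensive near a transition. For a Dirac cone with velocity $v$ and gap $\Delta$, the Landau-Zener condition requires a Bloch period longer than $v/\Delta^2$ (we set $\hbar$ and the lattice spacing to one). A uniform scan that resolves the cone contains about $v/\Delta$ trajectories, so the total time is of order $v^2/\Delta^3$. Non-adiabatic errors of individual Berry phases can be reduced by combining several evolutions~\cite{Kiumi}. For the Chern number, Imamura {\it et al.} recently gave a quantum algorithm with evolution time $v^2/\Delta^3$ up to logarithms, and proved it nearly optimal over general smooth Hamiltonian families~\cite{Imamura}.

A lattice has more structure than a general family, because its hopping has a short range. With arbitrary operations on the orbitals of the unit cell, one could exploit this by learning the Hamiltonian at the Heisenberg limit~\cite{Huang,Haah}. Learning with restricted access has also been studied for many-body systems~\cite{Restricted}. The interferometer of Ref.~\cite{Abanin}, however, supplies no calibrated operation on the orbitals: every rotation between bands is generated by the unknown Hamiltonian itself.

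Here we determine how quickly this interferometer can measure ${\cal C}$. We give a protocol with total time $\Delta^{-2}$, up to a logarithm, for every finite-range lattice, and one with total time $\Delta^{-1}$ for well-connected lattices. We then prove matching lower bounds. A shot has three steps: (1) a $\pi/2$ pulse splits the atom into two spin components; (2) each component makes a sequence of short round trips in quasi-momentum, during which interband transitions are allowed; (3) a second $\pi/2$ pulse is applied and the spin is measured.

Our arguments borrow from several sources. Controllable quantum systems are known to be identifiable up to a unitary transformation~\cite{Burgarth}. Mixed transfer operators are a standard means of comparing matrix product states and quantum Markov chains~\cite{Guta}. Reference sequences and the successive doubling of sequence lengths come from gate set tomography and robust phase estimation~\cite{GST,Kimmel,Haah}. What we add is a guarantee that needs no initial guess and no genericity assumption, together with the optimal dependence on the gap and on the couplings.

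{\bf Excursions and Ramsey signal.} Consider a spin-independent tight-binding lattice with $n\le N$ orbitals per cell. We assume that the orbitals lie on sites of a common Bravais lattice, as in the brick-wall, honeycomb, kagome and Hofstadter models. In suitable coordinates the bond vectors ${\bf r}$ are then integer, and
\be\label{eq:H}
H(\kk)=\sum_{|r_x|,|r_y|\le R}h_{\bf r}\,e^{i\kk\cdot{\bf r}},\qquad \|H(\kk)\|\le J .
\ee
The bounds $N,R,J$ are known, and the matrices $h_{\bf r}$ are not. We compute Chern numbers on the torus $[-\pi,\pi]^2$; dividing by the number of BZs it contains gives the usual value.

Each atom is loaded into the same Bloch state $\psi$. We measure momentum and energy from this state, so $H(0)\psi=0$. At every $\kk$ its band is at least $\Delta$ away from all other bands. We also define the {\it connectivity}
\be\label{eq:g}
g(H)=\min_{\Pi\ne0,1}\ \max_{\kk}\|(1-\Pi)H(\kk)\Pi\| ,
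\ee
where $\Pi$ runs over $\kk$-independent orthogonal projectors. It is small when the lattice nearly separates into two uncoupled ones. Let $g$ be a known lower bound on $g(H)$. The value $g=0$, which assumes nothing, is allowed. We take $g,\Delta\le J$.

A force moves the quasi-momentum according to $\dot\kk={\bf F}$, and the orbital state evolves under $H(\kk(t))$. A magnetic gradient and a lattice acceleration together steer the two spin components independently. If both return to $\kk=0$ with propagators $U_\uparrow$ and $U_\downarrow$, the Ramsey signal is
\be\label{eq:S}
S=\la\psi|U_\downarrow^\dagger U_\uparrow|\psi\ra .
\ee
Each atom gives an outcome $\pm1$ with mean ${\rm Re}\,S$ or ${\rm Im}\,S$, according to the phase of the last pulse. The cost $T$ of a protocol is the largest possible interrogation time summed over all atoms. Loading and classical computation are not counted.

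Our main result is as follows. Let $\gamma=\max(g,\Delta)$. With forces of any fixed magnitude $F$, the Chern number can be determined with probability at least $2/3$ in time
\be\label{eq:upper}
T\le A\left[\frac1\Delta+\frac{J}{\gamma^2}\ln^2\frac{2J}{\gamma}\right].
\ee
Here and below, $A$ stands for a polynomial in $N$, $R$ and $1+J/F$. Conversely, if $N\ge2$, $R\ge1$ and $\gamma\le J/16$, every two-arm protocol with this success probability on all such lattices needs
\be\label{eq:lower}
T\ge\max\left\{\frac1{6\Delta},\ 10^{-5}\frac{J}{\gamma^2}\right\},
\ee
even with unlimited forces and adaptively chosen paths. A majority vote lowers the failure probability to $p$ at the price of a factor $O(\ln(1/p))$.

Both protocols are built from {\it excursions} $e=(\kk,b)$, with $|\kk|\le k_m=\sqrt2\pi$ and $b\in\{0,1\}$. The atom moves straight from $0$ to $\kk$ at rate $F$, waits for a time $b/J$, and moves back. This takes at most $\tau=1/J+2k_m/F$. A sequence $w$ of $|w|$ excursions has the propagator $U(w)$. The two arms may run sequences of different durations, since an initial wait at $\kk=0$ leaves $\psi$ unchanged. In a {\it random} excursion, $|\kk|$, the direction of $\kk$, and $b$ are independent and uniform.

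To compare two lattices $H$ and $H'$ of the form (\ref{eq:H}), we look for a constant, possibly rectangular, matrix $X$ for which
\be
D(\kk)=H(\kk)X-XH'(\kk),\quad d(X)=\max_\kk\|D(\kk)\|_2
\ee
are small. The subscript denotes the norm of the scalar product $(Y,Z)={\rm Re\,tr}\,Y^\dagger Z$. Along any path,
\be\label{eq:duhamel}
UX-XU'=-i\int_{t_0}^{t_1}\!U(t_1,t)D(\kk(t))U'(t,t_0)\,dt .
\ee
Thus a small $d(X)$ makes $X$ nearly invariant under the orthogonal maps ${\cal O}_eX=U(e)XU'(e)^\dagger$. The converse also holds, as we prove in Sec.~S1 of the supplement:
\be\label{eq:converse}
d(X)\le BJ\,\big\la\|{\cal O}_eX-X\|_2^2\big\ra^{1/2},\quad B=8(2R+1)J\tau .
\ee
The average is over a random excursion.

{\bf Measuring the Chern number of an arbitrary band.} We first assume nothing about connectivity. One arm stays at rest. The other makes independent random excursions, stopping before each one with probability $1/(L+1)$, so that $\la|w|\ra=L$. The signal is $S(w)=\la\psi|U(w)|\psi\ra$. We choose
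\be\label{eq:L}
L=(16N^2BJ/\Delta)^2
\ee
and show that any two lattices $(H,\psi)$, $(H',\psi')$ obeying our assumptions satisfy
\be\label{eq:separation}
\big\la|S(w)-S'(w)|^2\big\ra\le 1/N\quad\Longrightarrow\quad{\cal C}={\cal C}' .
\ee

Put $X_0=|\psi\ra\la\psi'|$ and $X=\la U(w)X_0U'(w)^\dagger\ra$. The stopping rule gives $(L+1)X=X_0+L\la{\cal O}_eX\ra$. Since ${\cal O}_e$ preserves the norm,
\be\label{eq:transfer}
0\le\big\la\|{\cal O}_eX-X\|_2^2\big\ra=\frac2L(X,X_0-X)\le\frac1{2L}.
\ee
By Eq.~(\ref{eq:converse}), $d(X)\le\zeta\Delta/2$ with $\zeta=1/(8N^2)$.

When the two lattices coincide, $X$ is a density matrix $\rho$, and Eq.~(\ref{eq:transfer}) gives $\la|S|^2\ra=(\rho,X_0)\ge{\rm tr}\rho^2\ge1/N$. Random driving therefore never erases the fringe. Expanding the square in (\ref{eq:separation}) and using this bound for both lattices, we find
\be\label{eq:overlap}
{\rm Re}\,\la\psi|X|\psi'\ra={\rm Re}\,\la SS'^*\ra\ge 1/(2N).
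\ee

Let $u,u'$ be the Bloch vectors of the two bands at $\kk$, with energies ${\cal E},{\cal E}'$, and let $m(\kk)=|\la u|X|u'\ra|$. We claim that $m$ has no zeros. We have
\be
(H-{\cal E}')Xu'=Du',\qquad (H'-{\cal E})X^\dagger u=-D^\dagger u .
\ee
Wherever $m\ge\zeta$, projecting the first equation on $u$ gives $|{\cal E}-{\cal E}'|\le\Delta/2$. Projecting both equations on the other bands then gives $\|Xu'-mu\|\le\zeta$ and $\|X^\dagger u-mu'\|\le\zeta$, for suitable phases of $u,u'$. Hence $m$ is within $\zeta$ of an eigenvalue of the Hermitian matrix
\be\label{eq:block}
{\bf X}=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix}.
\ee
Every value of $m$ is thus within $\zeta$ of zero or of one of the at most $N$ singular values of $X$. The range of $m$ therefore has length at most $(2N+1)\zeta<1/(2N)$. This range is an interval, by continuity, and it contains $m(0)\ge1/(2N)$. So it excludes zero. Applying $X$ and projecting on $u$ is then an isomorphism between the line bundles of the two bands, which proves (\ref{eq:separation}).

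The separation $1/N$ does not depend on the gap. A least-squares fit consequently finds ${\cal C}$ from logarithmically many atoms (Sec.~S2), in total time
\be\label{eq:general}
T\le A\,\frac{J}{\Delta^2}\ln\frac{2J}{\Delta}.
\ee
This proves (\ref{eq:upper}) for $g\le\Delta$. Apart from the logarithm, the whole measurement scales like one adiabatic Bloch oscillation.

{\bf Connected lattices: reaching the Heisenberg limit.} Under random driving, a difference between two Hamiltonians accumulates as $\sqrt{L}$. We now show that suitable sequences accumulate it linearly. For two lattices with $n$ orbitals define
\be
{\rm dist}_\ell(H,H')=\sup_{|w|\le\ell}\|U(w)-U'(w)\|_2 .
\ee
If ${\rm dist}_\ell(H,H')\le\epsilon$, then there is a matrix $X$ with
\be\label{eq:linear}
\|X-1\|_2\le2N^2\epsilon,\qquad d(X)\le2N^2BJ\epsilon/\ell .
\ee

To prove this, let $Z_w=U(w)U'(w)^\dagger$. Cutting $w$ into pieces of length at most $\ell$ shows that $\|Z_w-1\|_2\le\epsilon(1+|w|/\ell)$ for every $w$. Regard the matrices as a Euclidean space of dimension $q=2n^2$. On its unit sphere define
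\be
s(Y)=\sup_w\left[(Y,Z_w)-\epsilon|w|/\ell\right],
\ee
and set $X=q\la s(Y)Y\ra$, with the uniform average over the sphere. This is the formula for the Steiner point of a convex body~\cite{Schneider}, applied to a penalized support function.

The empty sequence and the bound on $Z_w$ give $0\le s(Y)-(Y,1)\le\epsilon$. Since $q\la(Y,1)Y\ra=1$, we obtain $\|X-1\|_2\le q\epsilon$. Appending an excursion to $w$ changes $Z_w$ into ${\cal O}_eZ_w$, so
\be
G_e(Y)=s({\cal O}_eY)-s(Y)+\epsilon/\ell\ \ge0 .
\ee
Rotation invariance gives $\la G_e\ra=\epsilon/\ell$ and ${\cal O}_e^{-1}X-X=q\la G_e(Y)Y\ra$. Therefore $\|{\cal O}_eX-X\|_2\le q\epsilon/\ell$ for every $e$, and (\ref{eq:linear}) follows from (\ref{eq:converse}).

The resulting protocol is analyzed in Sec.~S3. Random sequences of duration $\sim J/g^2$ first provide a basis of orbital states, in which Ramsey signals give the matrix elements of any $U(w)$. We then maintain a model $\hat H$ with ${\rm dist}_\ell(H,\hat H)\le\epsilon$, for a fixed small $\epsilon$, while doubling $\ell$. By (\ref{eq:linear}), the remaining error is nearly linear in a fixed number of parameters, so a fixed number of sequences suffices to correct it at each step. For any $\delta\le J$, the outcome is a model with
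\be\label{eq:reconstruct}
\max_\kk\|H(\kk)-V\hat H(\kk)V^\dagger\|\le\delta
\ee
for some constant unitary $V$, obtained in time
\be\label{eq:time}
T\le A\left[\frac1\delta+\frac J{g^2}\ln^2\frac{2J}{\delta}\right].
\ee

For $\delta=\Delta/4$, linear interpolation between $H$ and $V\hat HV^\dagger$ keeps all gaps of size $\Delta$ open. The model thus has the correct Chern number for every band, or group of bands, isolated by $\Delta$. The loaded band is the one closest to zero energy at $\kk=0$. Berry curvatures and Berry phases follow as well (Sec.~S3).

To obtain (\ref{eq:upper}) for $g>\Delta$, put $x=J/g$ and $y=g/\Delta$. If $y\le x^2$, then $\ln(2xy)\le3\ln(2x)$. Otherwise $x\ln^2(2xy)\le\sqrt y\ln^2(2y^{3/2})=O(y)$, and the second term of (\ref{eq:time}) is absorbed in the first.

{\bf Limits on the measurement time.} Both bounds in (\ref{eq:lower}) come from one two-band model of the Qi-Wu-Zhang type~\cite{QWZ},
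\be\label{eq:qwz}
H=\begin{pmatrix}0&v_\kk^*\\ v_\kk&E+J_1(\cos k_x+\cos k_y)\end{pmatrix},
\ee
with $v_\kk=\lambda(\sin k_x+i\chi\sin k_y)$, $\chi=\pm1$ and $\psi=(1,0)$. Its lower band has ${\cal C}=0$ for $E>2J_1$. For $0<E<2J_1$ it has ${\cal C}=\pm1$, with a sign that reverses with $\chi$. The norms, gaps and connectivities of the examples below are checked in Sec.~S4.

First take $\lambda=J_1=J/6$ and $E=2J_1\pm\Delta$. The two Hamiltonians have different Chern numbers and differ in norm by $2\Delta$. The final states of any experiment, including its apparatus, then differ by at most $2\Delta T$~\cite{Farhi}. Success with probability $2/3$ needs a distance of at least $1/3$, so $T\ge1/(6\Delta)$. This bound also holds with entangled atoms and full control of the orbitals.

Next take $\lambda=\gamma$, $J_1=J/4$, and an unknown $E\in[J_1/2,3J_1/2]$. Learning $\chi$ requires finding a narrow resonance with the second orbital. For any path of duration $t_s$, the amplitude $a(E)=\la\psi|U|\psi\ra$ obeys the sum rule
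\be\label{eq:sumrule}
\int_{-\infty}^{\infty}{\rm Re}\,[1-a(E)]\,dE\le2\pi\gamma^2t_s .
\ee
Indeed, for ${\rm Im}\,E\le0$ the evolution does not increase the norm. Thus ${\rm Re}(1-a)$ is bounded, non-negative and harmonic in this half-plane. At $E=-iy$ the second orbital decays at rate $y$, so its amplitude stays below $\sqrt2\gamma/y$, and $|1-a(-iy)|\le2\gamma^2t_s/y$. The Poisson formula gives
\be
\frac1\pi\int\frac{y^2\,{\rm Re}[1-a(E)]}{E^2+y^2}\,dE\le2\gamma^2t_s ,
\ee
and (\ref{eq:sumrule}) follows by monotone convergence as $y\to\infty$.

On average over $E$, the distinguishability from an uncoupled lattice therefore grows only at a rate of order $\gamma^2/J$. Section~S4 converts this into the second bound in (\ref{eq:lower}), including adaptive protocols. Related frequency-integrated bounds are known in broadband sensing~\cite{Polloreno}. There, quantum search gives a further speedup~\cite{Allen}, and we claim our second bound only for two-arm interferometers with independent atoms.

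{\bf Brick-wall lattice: Dirac masses as Ramsey frequencies.} We illustrate the Heisenberg scaling with the example of Ref.~\cite{Abanin},
\be
H=\begin{pmatrix}M_A(\kk)&-f_\kk\\-f_\kk^*&M_B(\kk)\end{pmatrix},\quad f_\kk=J_1(2\cos k_x+e^{-ik_y}).
\ee
The diagonal terms, with $|M_{A,B}|\le\mu$, may include a staggered potential and Haldane hoppings~\cite{Haldane} of any phase. The coefficients of $e^{\mp ik_y}$ in $H$ are $-J_1\sigma_\pm$. Between a unit vector $(\alpha,\beta)$ and its orthogonal complement, their matrix elements have moduli $J_1|\beta|^2$ and $J_1|\alpha|^2$. Hence $g(H)\ge J_1/2$, and (\ref{eq:upper}) gives $T=O(1/\Delta)$ however close the lattice is to a transition.

For $\mu\le J_1/20$ and instantaneous momentum kicks there is an explicit sequence that needs no fit. The lower band at $\kk=0$ is within $\mu/(6J_1)$ of $(1,1)/\sqrt2$. At ${\bf Q}_\pm=(\pi/2,\pm\pi/2)$ the hopping term is $\mp J_1\sigma_y$. Acting for a time $\pi/(4J_1)$, it takes $(1,1)/\sqrt2$ to sublattice $A$ at ${\bf Q}_+$, and to sublattice $B$ at ${\bf Q}_-$.

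Spin up makes this stop at ${\bf Q}_+$, waits for a time $t$ at one of the Dirac points ${\bf K}_\pm=(\pm2\pi/3,0)$, stops at ${\bf Q}_-$, and returns. Spin down does the same with ${\bf Q}_+$ and ${\bf Q}_-$ exchanged. Since $H({\bf K}_\pm)$ is diagonal, errors come only from the initial state and from the four stops, each of which contributes at most $\pi\mu/(4J_1)$. For all $t$,
\be
|S-e^{-i\omega_\pm t}|\le(\pi+\tfrac13)\mu/J_1<0.2,
\ee
where $\omega_\pm=M_A({\bf K}_\pm)-M_B({\bf K}_\pm)$ and $\Delta\le|\omega_\pm|\le2\mu$.

We start at $t=1/(4\mu)$, measure ${\rm Im}\,S$ to within $0.05$, and double $t$ until the estimate exceeds $1/2$ in modulus. This happens at the latest when $1\le|\omega_\pm|t\le2$, and the sign of the estimate is then opposite to that of $\omega_\pm$. Using $O(\ln(4/\Delta t))$ atoms at each step keeps the summed failure probability small and the total time $O(1/\Delta)$. Up to the orientation convention, the Chern number per BZ is $({\rm sgn}\,\omega_+-{\rm sgn}\,\omega_-)/2$~\cite{Haldane}. Mass signs can also be read from band populations in St\"uckelberg interferometry~\cite{Lim}.

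{\bf Magnetic noise and other limitations.} All these sequences admit the spin echo advocated in Ref.~\cite{Abanin}. We apply a $\pi$ pulse halfway through the shot and exchange the forces on the two spin states. Each arm keeps its path and spends equal times in both spin states. A uniform Zeeman shift that varies from shot to shot then cancels exactly.

Exponentially decaying hopping costs only further powers of $\ln(J/\Delta)$ (Sec.~S5). We do assume non-interacting atoms, a sharp initial quasi-momentum, coherence throughout each shot, and no loss to bands outside the tight-binding model. Our estimates of $A$ are far too large to serve as experimental budgets, and we do not claim that the classical processing is efficient. Because $A$ grows with $N$, the protocols do not replace that of Ref.~\cite{Imamura} for many-body Hamiltonians.

{\bf Summary.} We have found the optimal time, up to logarithms, in which a two-arm Ramsey interferometer can measure the Chern number of a finite-range lattice. The adiabatic scaling $\Delta^{-3}$ is replaced by $\Delta^{-1}$ for well-connected lattices, with no logarithm, and no quantum protocol can improve on this power. For nearly disconnected lattices the optimum crosses over to $\Delta^{-2}$.

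\onecolumngrid
\section*{Supplementary material}

{\bf S1. Proof of Eq.~(\ref{eq:converse}).} Let $\eta^2=\la\|{\cal O}_eX-X\|_2^2\ra$. Denote the propagators of the outward leg from $0$ to $\kk$ by $W_\kk,W'_\kk$, and put
\[
X_\kk=W_\kk XW_\kk'^\dagger,\qquad \tilde D(\kk)=H(\kk)X_\kk-X_\kk H'(\kk).
\]
The two excursions to $\kk$ have the same return leg, so
\[
\|{\cal O}_{(\kk,1)}X-{\cal O}_{(\kk,0)}X\|_2=\|e^{-iH(\kk)/J}X_\kk e^{iH'(\kk)/J}-X_\kk\|_2\ge\|\tilde D(\kk)\|_2/(2J).
\]
The inequality holds entry by entry in the eigenbases of $H(\kk)$ and $H'(\kk)$, because $|e^{-ix}-1|\ge|x|/2$ for $|x|\le2$. It follows that $\la\|\tilde D\|_2^2\ra^{1/2}\le4J\eta$.

On the outward leg, $dX_\kk/dt=-i\tilde D(\kk)$. Thus $\|X_\kk-X\|_2$ is at most $k_m/F$ times the root mean square of $\|\tilde D\|_2$ on the radius of length $k_m$ through $\kk$. Also $\|D-\tilde D\|_2\le2J\|X_\kk-X\|_2$. Averaging over directions,
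\[
\la\|D\|_2^2\ra^{1/2}\le(1+2Jk_m/F)\,4J\eta=4J^2\tau\eta .
\]

The random $\kk$ has density $1/(2\pi k_m|\kk|)\ge1/(4\pi^3)$ on a disk containing $[-\pi,\pi]^2$. The uniform mean of $\|D\|_2^2$ on the torus is therefore at most $\pi\la\|D\|_2^2\ra$. Finally, $D$ has at most $(2R+1)^2$ Fourier components. The Cauchy-Schwarz inequality and Parseval's identity give $d(X)\le4\sqrt\pi(2R+1)J^2\tau\eta\le BJ\eta$.

\medskip
{\bf S2. The least-squares fit.} Choose the orbital basis so that $\psi$ is the first basis vector. For each $n\le N$, the lattices obeying our assumptions lie in a ball of radius $J$, for the norm $\max_\kk\|H(\kk)\|$, in a real space of dimension at most $N^2(2R+1)^2$. Take a maximal set of them with mutual distances greater than $\xi=1/(4\sqrt N\tau L)$. Comparing volumes shows that the total number of these candidates is
\[
{\cal N}\le N(1+2J/\xi)^{N^2(2R+1)^2}.
\]
Some candidate $H'$ is within $\xi$ of the true lattice. Equation~(\ref{eq:duhamel}) with $X=1$ gives $|S-S'|\le\tau|w|\xi$. Since $\la|w|^2\ra=2L^2+L\le4L^2$, this candidate has $\la|S-S'|^2\ra\le1/(4N)$.

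Draw $M$ independent sequences. For each, measure one atom in each quadrature, and combine the outcomes into $z=\pm1\pm i$, whose mean is $S(w)$. For any candidate, the loss $|z-S'(w)|^2$ lies in $[0,6]$. Its expectation is $\la|S-S'|^2\ra$ plus a constant that is the same for all candidates.

Take $M=\lceil288N^2\ln(20{\cal N})\rceil$. By Hoeffding's inequality and a union bound, all empirical mean losses are within $1/(4N)$ of their expectations with probability at least $0.9$. The candidate of least loss then has $\la|S-S'|^2\ra\le3/(4N)$, and by (\ref{eq:separation}) its Chern number is correct.

The expected total time is at most $2M\tau L$. We abort if the drawn sequences would take more than ten times this value, which has probability at most $0.1$. This proves (\ref{eq:general}), with success probability at least $0.8$.

\medskip
{\bf S3. Reconstruction of a connected lattice.} Here $g>0$, and no spectral gap is assumed.

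{\it Reference states.} Use random sequences with mean length $L_g=(2N^2BJ/g)^2$, and let $\rho=\la U(w)|\psi\ra\la\psi|U(w)^\dagger\ra$. Equations (\ref{eq:converse}) and (\ref{eq:transfer}), with $H'=H$, give $\|[H(\kk),\rho]\|_2<g/(2N^2)$.

We claim that $\rho\ge1/(2N)$. Its largest eigenvalue is at least $1/N$, so otherwise two consecutive eigenvalues would differ by more than $1/(2N^2)$. Let $\Pi$ project on the eigenvalues above this spacing. In the eigenbasis of $\rho$ one finds $\|(1-\Pi)H\Pi\|_2\le2N^2\|[H,\rho]\|_2<g$, contrary to $g(H)\ge g$.

Draw $M=1600N^2$ sequences $w_a$, and write $\phi_a=U(w_a)\psi$. The sample mean of $|\phi_a\ra\la\phi_a|$ has mean squared distance at most $1/M$ from $\rho$. By Markov's inequality it is at least $1/(4N)$ with probability at least $0.99$. With the same probability, all lengths are at most $L_*=100ML_g$; if not, we abort.

Let $\Phi$ be the matrix of $n$ of these vectors with the largest $|\det\Phi|$. By Cramer's rule, every $\phi_a$ is a combination of its columns with coefficients of modulus at most one. For any unit vector $u$ we thus have $|\la u|\phi_a\ra|^2\le N\|\Phi^\dagger u\|^2$. Averaging over $a$ gives $\Phi\Phi^\dagger\ge1/(4N^2)$, and the Gram matrix $\Phi^\dagger\Phi$ obeys the same bound.

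The overlaps $\la\phi_a|\phi_b\ra$ are Ramsey signals. We measure all of them to within $1/(16N^3)$, with total failure probability $0.01$. Among subsets of at most $N$ vectors whose measured Gram matrix is at least $3/(16N^2)$, we keep a largest one. The subset found above qualifies, and linearly dependent subsets do not. The chosen subset therefore has $n$ elements. We now call it $\Phi$; its true Gram matrix satisfies $\Gamma\ge1/(8N^2)$.

Running $w_b$ followed by $w$ in one arm, and $w_a$ in the other, measures $\la\phi_a|U(w)|\phi_b\ra$. The matrix
\[
\Gamma^{-1/2}\,\Phi^\dagger U(w)\Phi\,\Gamma^{-1/2}
\]
is $U(w)$ in the fixed orthonormal basis $\Phi\Gamma^{-1/2}$, which we use from now on. By the bound on $\Gamma$, errors in the signals are amplified only by a polynomial in $N$. Hence, remeasuring $\Gamma$ as needed, we obtain $U(w)$ to accuracy $\alpha$ with failure probability $p$ from ${\rm poly}(N)\,\alpha^{-2}\ln(2/p)$ atoms. Each shot lasts at most $\tau(|w|+L_*)$.

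{\it Initial model.} A model is any $n\times n$ Hamiltonian of the form (\ref{eq:H}). Fix
\[
\nu=N^2[(2R+1)^2+1],\qquad \epsilon=\frac1{40N\nu\,(4N^2BJ\tau)^2},\qquad \kappa=4N^2BJ\tau\,\epsilon ,
\]
so that $40N\nu\kappa^2=\epsilon$. With time rescaled to $0\le t'\le1$, the outward leg of an excursion is generated by $|\kk|H(t'\kk)/F$, and similarly for the return leg. Bernstein's inequality gives $\|\partial H/\partial k_i\|\le RJ$. So $U(e)$ is Lipschitz in $\kk$, uniformly over all models, with a constant polynomial in $R$ and $1+J/F$.

Choose a grid of excursions such that, for every model, each $U(e)$ is within $\epsilon/4$ of its value at the nearest grid point, in the norm $\|\cdot\|_2$. A grid of polynomial size suffices. Measure $U(e)$ to accuracy $\epsilon/4$ on the grid. Any model $\hat H$ consistent with these data has ${\rm dist}_1(H,\hat H)\le\epsilon$.

{\it Doubling.} Suppose that ${\rm dist}_\ell(H,\hat H)\le\epsilon$. Let ${\cal B}$ be the known set of models $H'$ with ${\rm dist}_\ell(H',\hat H)\le\epsilon$; it contains $H$. For $H'\in{\cal B}$, apply (\ref{eq:linear}) to the pair $(H',\hat H)$ and write $X=1+K$. Then $\|K\|_2\le\kappa$ and $2\ell\tau\,d(X)\le\kappa$. For any path of duration at most $2\ell\tau$, Eq.~(\ref{eq:duhamel}) becomes
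\[
U'-\hat U=K\hat U-U'K-i\int U'(t_1,t)D(\kk(t))\hat U(t,t_0)\,dt .
\]
In particular $\|U'-\hat U\|\le3\kappa$ on every such path. Replacing $U'$ by $\hat U$ on the right-hand side therefore changes it by at most $6\kappa^2$. For all $|w|\le2\ell$,
\be\label{eq:linearized}
\|U'(w)-\hat U(w)-\Lambda(w)\|\le6\kappa^2,\qquad
\Lambda(w)=[K,\hat U(w)]-i\int\hat U(t_1,t)D(\kk(t))\hat U(t,t_0)\,dt .
\ee

Regard $\Lambda(w)_{ab}$ as a function of $x=(w,a,b)$, with $|w|\le2\ell$. Let $K$ range over all matrices, and $D$ over all matrix Fourier sums of range $R$. These functions then form a known complex linear space of bounded functions, of dimension $r\le\nu$. Take a basis $\Lambda_1,\dots,\Lambda_r$, and points $x_1,\dots,x_r$ at which $|\det\Lambda_i(x_j)|$ is at least half its supremum. Such a choice is known as a barycentric spanner~\cite{Awerbuch}. By Cramer's rule, every function in the space obeys
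\be\label{eq:spanner}
\sup_x|\Lambda(x)|\le2\nu\max_j|\Lambda(x_j)| .
\ee

Measure the $r$ matrix elements labelled by the $x_j$ to accuracy $\kappa^2$, and choose any $H'\in{\cal B}$ consistent with the results. One exists, since $H$ is consistent. At the points $x_j$, the matrix elements of $U$ and $U'$ differ by at most $2\kappa^2$. By (\ref{eq:linearized}), their linear parts differ there by at most $14\kappa^2$. By (\ref{eq:spanner}), the linear parts differ everywhere by at most $28\nu\kappa^2$. Using (\ref{eq:linearized}) once more,
\[
{\rm dist}_{2\ell}(H,H')\le N(28\nu+12)\kappa^2\le40N\nu\kappa^2=\epsilon .
\]
We take $H'$ as the new model.

{\it Final accuracy.} Stop at the first $\ell=2^{j_*}\ge J/\delta$. Since $2N^2B\epsilon\le1/2$, Eq.~(\ref{eq:linear}) gives an $X$ with $\|X-1\|_2\le1/2$ and $d(X)\le\delta/2$. Let $V$ be the unitary factor in its polar decomposition. The matrix (\ref{eq:block}) has no eigenvalue in $(-1/2,1/2)$, and ${\rm sgn}\,{\bf X}$ is the same block matrix with $V$ in place of $X$. On its spectrum, $|{\rm sgn}\,x-{\rm sgn}\,y|\le2|x-y|$. In its eigenbasis we therefore find
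\[
\|[H\oplus\hat H,{\rm sgn}\,{\bf X}]\|_2\le2\|[H\oplus\hat H,{\bf X}]\|_2 .
\]
This says $d(V)\le2d(X)\le\delta$, which implies (\ref{eq:reconstruct}).

{\it Total time.} Allow the step that produces $\ell=2^j$ to fail with probability $2^{j-j_*}/100$. Including the preparation of the reference states, the total failure probability is at most $0.05$. Step $j$ uses at most $A(j_*-j+1)$ atoms, so
\[
T\le A\tau\sum_{j=0}^{j_*}(j_*-j+1)(2^j+L_*)\le A\tau\left[4\cdot2^{j_*}+(j_*+1)^2L_*\right].
\]
The measurement of the reference overlaps is covered by the last term. This proves (\ref{eq:time}).

{\it Berry curvature and Berry phases.} A constant $V$ affects neither quantity. By Bernstein's inequality, (\ref{eq:reconstruct}) bounds the error of $\partial H/\partial k_i$ by $R\delta$. Consider a band isolated at $\kk$ by a local gap $\Delta_\kk\ge4\delta$, and write its projector $P$ as a resolvent integral over a circle of radius $\Delta_\kk/2$. Then $\|\partial_iP\|=O(RJ/\Delta_\kk)$, and the errors of $P$ and $\partial_iP$ are $O(\delta/\Delta_\kk)$ and $O(RJ\delta/\Delta_\kk^2)$. The curvature $i\,{\rm tr}\,P[\partial_xP,\partial_yP]$ is thus obtained with error $O(R^2J^2\delta/\Delta_\kk^3)$.

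For a closed loop on the torus along which $\Delta_\kk\ge4\delta$, apply Stokes' theorem to the product of the loop and the linear interpolation between the two Hamiltonians. The error of the Berry phase is $O(RJ\delta\oint|d\kk|/\Delta_\kk^2)$. This covers Zak phases and loops around gapless Dirac points.

\medskip
{\bf S4. Completion of the lower bounds.}

{\it Admissibility of the examples.} Write $s_i=\sin k_i$ and $c_i=\cos k_i$. In the model (\ref{eq:qwz}), $H(\kk)-H(-\kk)=2\lambda(s_x\sigma_x+\chi s_y\sigma_y)$. Given $\Pi$, choose $\kk$ so that $(s_x,\chi s_y,0)$ is a unit vector perpendicular to the Bloch vector of $\Pi$. This shows $g(H)\ge\lambda\ge g$. In both examples $\|H\|\le E+2J_1+\sqrt2\lambda\le J$. The squared gap is
\[
[E+J_1(c_x+c_y)]^2+4\lambda^2(s_x^2+s_y^2).
\]

In the first example $\Delta\le J_1/2$, and the bracket equals $J_1y\pm\Delta$ with $y=2+c_x+c_y\ge0$. It is at least $\Delta$ for the upper sign, and also for the lower sign when $y\ge1$. For $y<1$ both cosines are negative, so $s_x^2+s_y^2\ge y$. The squared gap is then at least $\Delta^2-2\Delta J_1y+4J_1^2y\ge\Delta^2$.

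In the second example, the gap is at least $\gamma$ when $s_x^2+s_y^2\ge1/4$. Otherwise $c_x+c_y$ is within $1/4$ of $0$ or $\pm2$, because $1-|c_i|\le s_i^2$. The bracket then has modulus at least $J_1/4\ge\gamma$. In either case the gap is at least $\gamma\ge\Delta$.

{\it Adaptive protocols.} Consider any protocol with a bounded number of single-atom shots, whose paths may depend on earlier outcomes. We allow $\pi$ pulses, open paths, and any final measurement that is specified independently of the unknown $H$. We compare the second example with the reference lattice $\lambda=0$. In the reference, both arms remain in $\psi$, and the outcomes depend on neither $E$ nor $\chi$. Choose $\chi$ so that, on the reference lattice, the protocol returns the Chern number belonging to $\chi$ with probability at most $1/2$.

The two arms always have opposite spins. The final states of a shot in the two lattices therefore have overlap $(a_\uparrow+a_\downarrow)/2$. Put $h={\rm Re}[1-(a_\uparrow+a_\downarrow)/2]\ge0$. For any measurement, the outcome distributions of this shot satisfy $\sum_o\sqrt{p_0(o)p_E(o)}\ge1-h$.

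Let $\beta(E)$ be the expectation of $\sum h$ over a whole run, with the shots distributed as they are on the reference lattice. That distribution is independent of $E$, so (\ref{eq:sumrule}) gives $\int\beta\,dE\le2\pi\gamma^2T$. Hence some $E\in[J_1/2,3J_1/2]$ has
\[
\beta\le8\pi\gamma^2T/J .
\]

Fix this $E$, and interrupt the protocol just before any shot that would raise $\sum h$ above $1/200$. On the reference lattice this happens with probability at most $200\beta$. Let $P_0$ and $P_E$ be the distributions of the complete records of the interrupted protocol. Induction backwards through its decision tree gives
\[
\sum\sqrt{P_0P_E}\ \ge\ \inf_{\rm branches}\prod(1-h)\ \ge\ 1-\frac1{200}.
\]
Their total variation distance is thus at most $[1-(1-1/200)^2]^{1/2}<0.1$.

Consider the event that the run is not interrupted and returns an answer other than the Chern number belonging to $\chi$. It has probability at least $1/2-200\beta$ on the reference lattice, and so at least $0.4-200\beta$ on the true one. On the true lattice this event is an error of the original protocol, so its probability is at most $1/3$. Therefore $\beta\ge1/3000$, and $T\ge J/(24000\pi\gamma^2)\ge10^{-5}J/\gamma^2$.

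\medskip
{\bf S5. Exponentially decaying hopping.} Suppose that $\|h_{\bf r}\|/J$ obeys a known exponential bound. Truncation at range $R$ changes $H$ by an amount $\theta$ that is exponentially small in $R$. The condition $H(0)\psi=0$ is restored by a constant correction of norm at most $2\theta$, which removes the row and column of $\psi$ from the truncated $H(0)$. The norm, gap and connectivity change by $O(\theta)$, and the probability of any result of a protocol changes by at most $3\theta T$. Since $A$ is polynomial in $R$, a range $R=O(\ln(2J/\Delta))$ makes both $\theta/\Delta$ and $\theta T$ small. The protocol designed for the truncated lattice then returns the Chern number of the true one.

\begin{thebibliography}{99}

\bibitem{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. 49, 405 (1982).

\bibitem{Cooper} N. R. Cooper, J. Dalibard, and I. B. Spielman, Rev. Mod. Phys. 91, 015005 (2019).

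\bibitem{Abanin} D. A. Abanin, T. Kitagawa, I. Bloch, and E. Demler, Phys. Rev. Lett. 110, 165304 (2013); arXiv:1212.0562.

\bibitem{Atala} M. Atala {\it et al.}, Nature Physics 9, 795 (2013).

\bibitem{Duca} L. Duca {\it et al.}, Science 347, 288 (2015).

\bibitem{Grusdt} F. Grusdt, D. Abanin, and E. Demler, Phys. Rev. A 89, 043621 (2014).

\bibitem{Aidelsburger} M. Aidelsburger {\it et al.}, Nature Physics 11, 162 (2015).

\bibitem{Li} T. Li {\it et al.}, Science 352, 1094 (2016).

\bibitem{Hauke} P. Hauke, M. Lewenstein, and A. Eckardt, Phys. Rev. Lett. 113, 045303 (2014).

\bibitem{Flaschner} N. Fl\"aschner {\it et al.}, Science 352, 1091 (2016).

\bibitem{Kiumi} C. Kiumi, arXiv:2604.20952 (2026).

\bibitem{Imamura} S. Imamura, S. Ae, K. Sakamoto, R. Hayakawa, and C. Kiumi, arXiv:2609.35978 (2026).

\bibitem{Huang} H.-Y. Huang, Y. Tong, D. Fang, and Y. Su, Phys. Rev. Lett. 130, 200403 (2023).

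\bibitem{Haah} J. Haah, R. Kothari, R. O'Donnell, and E. Tang, arXiv:2302.14066 (2023).

\bibitem{Restricted} S. Brahmachari, S. Zhu, I. Marvian, and Y. Tong, arXiv:2601.10380; S. Liu {\it et al.}, arXiv:2610.02157; W. Gong {\it et al.}, arXiv:2610.06709 (2026).

\bibitem{Burgarth} D. Burgarth and K. Yuasa, Phys. Rev. Lett. 108, 080502 (2012).

\bibitem{Guta} See, e.g., M. Gu\c{t}\u{a} and J. Kiukas, Commun. Math. Phys. 335, 1397 (2015).

\bibitem{GST} E. Nielsen {\it et al.}, Quantum 5, 557 (2021).

\bibitem{Kimmel} S. Kimmel, G. H. Low, and T. J. Yoder, Phys. Rev. A 92, 062315 (2015).

\bibitem{Schneider} R. Schneider, {\it Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed. (Cambridge University Press, 2014).

\bibitem{QWZ} X.-L. Qi, Y.-S. Wu, and S.-C. Zhang, Phys. Rev. B 74, 085308 (2006).

\bibitem{Farhi} This is the standard comparison of two evolutions; see, e.g., E. Farhi and S. Gutmann, Phys. Rev. A 57, 2403 (1998).

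\bibitem{Polloreno} A. M. Polloreno {\it et al.}, arXiv:2203.05520 (2022).

\bibitem{Allen} R. R. Allen, F. Machado, I. L. Chuang, H.-Y. Huang, and S. Choi, arXiv:2501.07625 (2025).

\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. 61, 2015 (1988).

\bibitem{Lim} L.-K. Lim, J.-N. Fuchs, and G. Montambaux, Phys. Rev. Lett. 112, 155302 (2014).

\bibitem{Awerbuch} B. Awerbuch and R. Kleinberg, J. Comput. Syst. Sci. 74, 97 (2008).

\end{thebibliography}
\end{document}
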